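# Chebyshev Inequalities for Shuffled Products of Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the second moment, and hence the tails, of a product of $n$ orthogonal projections that are each applied once, in uniformly random order. The bounds use only the smallest eigenvalue $\sigma$ of the sum of the complementary projections. If the factors are drawn with replacement, $n$ steps are known to reduce the mean squared norm by the factor $e^{-\sigma}$. We prove that one shuffled pass reduces it by the factor $\min\{(17/24)^\sigma,(1+\sigma)/(1+2\sigma)\}$, for every $n$ and in every dimension. Thus random reshuffling attains the classical rates of randomized coordinate descent and of the randomized Kaczmarz method, up to a factor of at most three in the number of steps. We also show that some constant loss is unavoidable. The same arguments give a noncommutative arithmetic–geometric mean inequality with exponent $n/6$, and they determine the spectral gap of the random permutation Gibbs sampler up to absolute constants.

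## 1 Introduction

The inequality of arithmetic and geometric means controls a product of numbers $a_1,\dots,a_n\in[0,1]$ through one symmetric statistic:

$$\prod_{i=1}^n a_i^2\le\Big(1-\frac\sigma n\Big)^n\le e^{-\sigma},\qquad \sigma=\sum_{i=1}^n(1-a_i^2).$$

Now let $A_1,\dots,A_n$ be contractions on a Hilbert space, and put

$$\sigma=\inf_{\|x\|=1}\ \sum_{i=1}^n\big(\|x\|^2-\|A_ix\|^2\big).\tag{1}$$

If the indices $i_1,\dots,i_n$ are independent and uniform, conditioning on one step at a time gives

$$\mathbb E\,\|A_{i_n}\cdots A_{i_1}x\|^2\le\Big(1-\frac\sigma n\Big)^n\|x\|^2\le e^{-\sigma}\|x\|^2.\tag{2}$$

For orthogonal projections, (2) is the estimate behind the randomized Kaczmarz method [22] and randomized coordinate descent [14].

No such bound holds for a prescribed order. Let $A_i$ project the plane onto the line at angle $i\pi/n$. Then $\sigma=n/2$, but $\|A_n\cdots A_1\|\ge\cos^n(\pi/n)\to1$.

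Implementations commonly use a third rule, *random reshuffling*. Each pass draws a new uniform permutation $\pi$ and applies

$$\Pi=A_{\pi(n)}\cdots A_{\pi(1)}.$$

The argument for (2) breaks down here, because the factors that remain late in a pass need not contract the current vector at all. This paper settles the following problem.

> **Problem.** Is there an absolute constant $c>0$ such that $\mathbb E\|\Pi x\|^2\le e^{-c\sigma}\|x\|^2$ for every family of orthogonal projections?

**Remark 1.1 (Comparison with Independent Sampling).** Recht and Ré [18] conjectured matrix inequalities under which sampling without replacement would never be worse than sampling with replacement. These would give $c=1$. The conjectured inequalities are false [5, 12], so (2) cannot be transferred in this way. Theorem 5.1 shows that $c=1$ fails even for projections onto hyperplanes.

Most work on the problem concerns coordinate descent for convex quadratics, where $\sigma\le1$ is the smallest eigenvalue of the Hessian scaled to unit diagonal.

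- The cyclic order can be slower than independent sampling by a factor of order $n^2$ [24].
- For reshuffling, Oswald and Zhou [17] obtain the factor $1-\sigma/(1+\lambda_{\max})^2$ per pass. The largest eigenvalue $\lambda_{\max}$ of the scaled Hessian can be close to $n$.
- Sun, Luo and Ye [23] obtain a rate of order $1-\sigma/n$ for the expected iterate.
- Rates that match independent sampling are known for structured Hessians, notably permutation-invariant ones [10, 13]. Kim, Lee and Yun [10] conjecture that these are the worst case.

For Gibbs samplers the scan order is studied in [6, 19]. Gaitonde and Mossel [6] prove comparison theorems for fixed orders, in which polynomial losses cannot be avoided. For stochastic gradient methods, sampling without replacement has been analyzed by leave-one-out stability [11, 16]. The closest result of that kind known to us is a recent one of Liu [15], quoted here from memory, which matches the sublinear rates of independent sampling for averaged iterates with damped steps. We know of no earlier solution of the problem above, although very recent preprints may have escaped us.

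Our approach resembles the work of Rujeerapaiboon, Kuhn and Wiesemann [20] on products of non-negative scalars with permutation-symmetric moments. They bound such products by quadratic dual certificates. Symmetry lets them take a certificate that depends only on symmetric sums of the factors, and its high-dimensional feasibility condition then collapses to inequalities in one variable. Our certificate has a similar form, for factors that do not commute. Here the symmetry is supplied by the shuffle, and the certificate is a quadratic form in the vector being multiplied.

We obtain the following results.

1. For $0\preceq A_i\preceq I$ and $M=\sum_i(I-A_i)$, we prove the operator inequality $\mathbb E\,\Pi^*\Pi\preceq(I+M)(I+2M)^{-1}$. For projections it agrees with (2) to first order in $\sigma$.
2. For the same operators, $\mathbb E\|\Pi x\|^2\le(17/24)^\sigma\|x\|^2$. This solves the problem with $c=\ln(24/17)>1/3$. Versions hold for incomplete passes and for over-relaxed projections.
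3. A weakened Recht–Ré inequality is true: $\|\mathbb E\,\Pi^*\Pi\|\le\|\frac1n\sum_iA_i^2\|^{n/6}$ whenever $0\preceq A_i\preceq I$.
4. No constant $c>\ln2$ is admissible, so the exponent in item 2 is optimal up to a factor of about two.
5. A bound independent of $n$ also holds for nonlinear firmly nonexpansive maps.

We do not determine the best constant $c$. We also do not settle the exact asymptotic rate conjectured in [10], from which our exponent differs by a factor tending to two as $\sigma\to0$.

Section 2 introduces the certificates. Sections 3 and 4 prove the two upper bounds, and Section 5 proves lower bounds. Section 6 treats nonlinear maps, and Section 7 gives the applications.

**Notation.** All operators are bounded and act on a real Hilbert space. We write $X\preceq Y$ if $Y-X$ is positive semidefinite, and $[n]=\{1,\dots,n\}$. Throughout,

$$B_i=I-A_i,\qquad N_i=I-A_i^*A_i,\qquad M=\sum_{i=1}^nB_i,\qquad G=\mathbb E\,\Pi^*\Pi.$$

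By (1), $\sum_iN_i\succeq\sigma I$. If $0\preceq A_i\preceq I$, then

$$B_i^2\preceq B_i\preceq N_i\preceq I.\tag{3}$$

For orthogonal projections $B_i=N_i$, so $\sigma$ is the bottom of the spectrum of $M$.

## 2 Certificates for Shuffled Products

Every bound $G\preceq C$ yields the Chebyshev inequality

$$\mathbb P(\|\Pi x\|\ge\gamma)\le\langle x,Cx\rangle/\gamma^2\qquad(\gamma>0).$$

Since the permutations of different passes are independent, it also yields the factor $\|C\|^k$ for the mean squared norm after $k$ passes. Such bounds arise from feasible points of a semidefinite system indexed by the set of unused factors.

**Proposition 2.1 (Weak Duality).** *Let $C_S$, $S\subseteq[n]$, be self-adjoint operators with $C_\emptyset\succeq I$ and*

$$\sum_{i\in S}\big(A_i^*C_{S\setminus\{i\}}A_i-C_S\big)\preceq0\qquad\text{for all } S\neq\emptyset.\tag{4}$$

*Then $G\preceq C_{[n]}$.*

**Proof.** Define $G_S$ like $G$, using only the factors in $S$, so that $G_\emptyset=I$. Conditioning on the factor applied first gives

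$$G_S=\frac1{|S|}\sum_{i\in S}A_i^*G_{S\setminus\{i\}}A_i.$$

Hence $G_S\preceq C_S$ by induction on $|S|$. ∎

The system (4) has $2^n-1$ constraints, but it is invariant under relabeling the factors. We look for a solution, similar to the certificates of [20], in which $C_S$ is one fixed function of the symmetric sum $\sum_{i\in S}B_i$.

## 3 An Operator Bound

**Theorem 3.1 (Resolvent Bound).** *If $0\preceq A_i\preceq I$ for all $i$, then*

$$G\preceq(I+M)(I+2M)^{-1}.$$

*In particular, for orthogonal projections,*

$$\mathbb E\|\Pi x\|^2\le\frac{1+\sigma}{1+2\sigma}\,\|x\|^2.$$

**Proof.** Put

$$M_S=\sum_{i\in S}B_i,\qquad R_S=(I+2M_S)^{-1},\qquad C_S=\tfrac12(I+R_S).$$

Then $C_\emptyset=I$ and $C_{[n]}=(I+M)(I+2M)^{-1}$, so it suffices to verify (4). Fix $S\ne\emptyset$ and $x$, and let $y=R_Sx$. Lemma 3.1 below gives

$$\langle A_ix,C_{S\setminus\{i\}}A_ix\rangle-\langle x,C_Sx\rangle\le3\langle y-x,B_iy\rangle\qquad(i\in S).$$

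The right side is linear in $B_i$. Its sum over $i\in S$ is therefore

$$3\big\langle x,\,M_S(R_S^2-R_S)\,x\big\rangle.$$

The operators $M_S\succeq0$ and $R_S$ commute, and the spectrum of $R_S$ lies in $(0,1]$. Thus (4) reduces to the scalar inequality $r^2\le r$ on $(0,1]$.

The second claim follows because $(1+m)/(1+2m)$ decreases in $m\ge0$. ∎

It remains to prove the one-step estimate. Tracking a resolvent while one summand changes is a device familiar from the barrier method of Batson, Spielman and Srivastava [2].

**Lemma 3.1.** *Let $0\preceq B\preceq I$ and $L\succeq0$. Put $A=I-B$, $R'=(I+2L)^{-1}$ and $R=(I+2L+2B)^{-1}$. For every $x$, with $y=Rx$,*

$$\langle Ax,(I+R')Ax\rangle\le\langle x,(I+R)x\rangle+6\langle y-x,By\rangle.$$

**Proof.** Since $(R')^{-1}y=x-2By$, we can write

$$Ax=(R')^{-1}y+h,\qquad h=B(2y-x).$$

Expanding and then using $R'\preceq I$ and $B^2\preceq B$, we obtain

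$$\begin{aligned}
\langle Ax,R'Ax\rangle&=\langle y,x-2By\rangle+2\langle y,h\rangle+\langle h,R'h\rangle\\
&\le\langle x,y\rangle+2\langle y,By\rangle-2\langle x,By\rangle+\langle2y-x,B(2y-x)\rangle\\
&=\langle x,Rx\rangle+6\langle y-x,By\rangle+\langle x,Bx\rangle.
\end{aligned}$$

Adding $\|Ax\|^2\le\|x\|^2-\langle x,Bx\rangle$ completes the proof. ∎

## 4 Exponential Bounds

Theorem 3.1 never gives a factor below $1/2$, whereas (2) decays exponentially in $\sigma$. To obtain exponential decay, we compare the shuffled product with a family of perturbed products. The perturbations are weighted only by how many factors they change. This preserves the symmetry and leaves a differential inequality in two scalar variables.

We allow operators that are not self-adjoint, and we assume that for some $\kappa>0$

$$B_i^*B_i\preceq\kappa N_i\qquad(i\in[n]).\tag{5}$$

This implies $0\preceq N_i\preceq I$. By (3), condition (5) holds with $\kappa=1$ if $0\preceq A_i\preceq I$. If $A_i=I-\omega Q_i$ for an orthogonal projection $Q_i$ and $0<\omega<2$, it holds with $\kappa=\omega/(2-\omega)$. Define

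$$q_\kappa(\tau)=\frac{2\kappa+(1+\tau)^{-1-2\kappa}}{1+2\kappa}\qquad(0\le\tau\le1).$$

**Theorem 4.1 (Exponential Bound).** *Assume (5). For every $x$ and every $j\in[n]$,*

$$\mathbb E\|\Pi x\|^2\le q_\kappa(1)^\sigma\|x\|^2,\qquad \mathbb E\|A_{\pi(j)}\cdots A_{\pi(1)}x\|^2\le2\,q_\kappa(j/n)^\sigma\|x\|^2.$$

*For $\kappa=1$ we have $q_1(1)=17/24$ and $q_1(\tau)\le e^{-\tau/3}$ on $[0,1]$.*

**Proof.** Generate $\pi$ by giving the factors independent times $t_1,\dots,t_n$, uniform on $[0,1]$, and applying them in chronological order. Let $J(t)=\{i:t_i\le t\}$.

For $E\subseteq J\subseteq[n]$, let $x_{J,E}$ be the vector obtained from $x$ by applying the factors in $J$ in chronological order, with $A_i$ replaced by $B_i$ for every $i\in E$. For $0\le t\le1$ and $0\le\theta\le1/\kappa$, define

$$\begin{aligned}
F(t,\theta)&=\mathbb E\sum_{E\subseteq J(t)}\theta^{|E|}\,\|x_{J(t),E}\|^2,\\
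U(t,\theta)&=\sum_{i=1}^n\mathbb E\sum_{E\subseteq J(t)\setminus\{i\}}\theta^{|E|}\,\big\|N_i^{1/2}x_{J(t)\setminus\{i\},E}\big\|^2,
\end{aligned}$$

with the convention $0^0=1$. Conditioning on $J(t)$ shows that both functions are polynomials in $(t,\theta)$. Moreover,

$$F(0,\theta)=\|x\|^2,\qquad F(1,0)=\mathbb E\|\Pi x\|^2.$$

Lemmas 4.1 and 4.2 below establish

$$\partial_tF\le-(1-\kappa\theta)\,U,\qquad \sigma F\le(1+t)\,U+(2+\theta)\,\partial_\theta F.\tag{6}$$

**Step 1: choice of a path.** Fix $\tau\in(0,1]$. For $0\le t\le\tau$ put

$$g(t)=\Big(\frac{1+\tau}{1+t}\Big)^{1+2\kappa},\qquad \theta(t)=\frac{2g(t)-2}{1+2\kappa g(t)}.$$

Since $g\ge1$, we have $0\le\theta(t)<1/\kappa$, and $\theta(\tau)=0$. Direct calculation gives

$$1-\kappa\theta=\frac{1+2\kappa}{1+2\kappa g},\qquad 2+\theta=\frac{2(1+2\kappa)g}{1+2\kappa g},\qquad \theta'=-\frac{(1-\kappa\theta)(2+\theta)}{1+t}<0.$$

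**Step 2: integration along the path.** The two inequalities in (6) give

$$\begin{aligned}
\frac{d}{dt}F(t,\theta(t))&\le-(1-\kappa\theta)U+\theta'\,\partial_\theta F\\
&=\frac{\theta'}{2+\theta}\Big[(1+t)U+(2+\theta)\,\partial_\theta F\Big]\le\frac{\sigma\theta'}{2+\theta}\,F.
\end{aligned}$$

Hence $F(t,\theta(t))\,(2+\theta(t))^{-\sigma}$ is non-increasing, and

$$F(\tau,0)\le\Big(\frac2{2+\theta(0)}\Big)^\sigma\|x\|^2=q_\kappa(\tau)^\sigma\|x\|^2.\tag{7}$$

Taking $\tau=1$ proves the first claim.

**Step 3: incomplete passes.** Put $e_m=\mathbb E\|A_{\pi(m)}\cdots A_{\pi(1)}x\|^2$, with $e_0=\|x\|^2$. This sequence is non-increasing. The number $|J(\tau)|$ is independent of $\pi$, so $F(\tau,0)=\mathbb E\,e_{|J(\tau)|}$.

For $\tau=j/n$, the variable $|J(\tau)|$ is binomial with integer mean $j$. An integer mean of a binomial distribution is also its median [9]. Thus $F(j/n,0)\ge e_j/2$, and (7) gives the second claim.

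Finally, $q_1(\tau)=\frac13\big(2+(1+\tau)^{-3}\big)$ is a sum of log-convex functions and is therefore log-convex. Since $q_1(0)=1$ and $q_1(1)=17/24<e^{-1/3}$, we obtain $q_1(\tau)\le e^{-\tau/3}$. ∎

We now prove the two inequalities in (6). The first says that $F$ decreases at a rate governed by the unused factors.

**Lemma 4.1.** *We have $\partial_tF\le-(1-\kappa\theta)U$.*

**Proof.** By continuity we may assume $t<1$. Let $h>0$ be small. The interval $(t,t+h]$ contains two or more of the times with probability $O(h^2)$, and all sums in the definition of $F$ are bounded.

The event $t_i\in(t,t+h]$ has probability $h$ and is independent of the other times. On this event $J(t)=J(t)\setminus\{i\}$. If $t_i$ is the only time in the interval, each term $\theta^{|E|}\|y\|^2$, where $y=x_{J(t)\setminus\{i\},E}$, is replaced by

$$\theta^{|E|}\big(\|A_iy\|^2+\theta\|B_iy\|^2\big).$$

By (5),

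$$\|A_iy\|^2+\theta\|B_iy\|^2-\|y\|^2\le-(1-\kappa\theta)\,\|N_i^{1/2}y\|^2.$$

Summing over $E$ and $i$ gives $F(t+h,\theta)-F(t,\theta)\le-h(1-\kappa\theta)U+O(h^2)$. ∎

The second inequality accounts for the factors already used. Deleting a used factor is the standard stability step [11, 16]. The point here is that the resulting error is not discarded. It is itself one of the terms of $F$, so it is measured by $\partial_\theta F$ and decays together with $F$.

**Lemma 4.2.** *We have $\sigma F\le(1+t)U+(2+\theta)\,\partial_\theta F$.*

**Proof.** Write $J=J(t)$. Since $\sum_iN_i\succeq\sigma I$,

$$\sigma F\le\sum_{i=1}^n\mathbb E\sum_{E\subseteq J}\theta^{|E|}\,\|N_i^{1/2}x_{J,E}\|^2.\tag{8}$$

Fix $i$, and let $U_i$ be the $i$-th summand of $U$. The random sum inside the expectation defining $U_i$ does not depend on $t_i$. Therefore the event $t_i>t$ contributes exactly $(1-t)U_i$ to the $i$-th summand of (8).

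On the event $t_i\le t$, pair each $E\subseteq J\setminus\{i\}$ with $E\cup\{i\}$, and put

$$y=x_{J\setminus\{i\},E},\qquad z=x_{J,E\cup\{i\}}.$$

The identity $A_i=I-B_i$ and linearity give $x_{J,E}=y-z$. As $N_i\preceq I$, the pair contributes

$$\theta^{|E|}\Big(\|N_i^{1/2}(y-z)\|^2+\theta\|N_i^{1/2}z\|^2\Big)\le\theta^{|E|}\Big(2\|N_i^{1/2}y\|^2+(2+\theta)\|z\|^2\Big).$$

After summing over $E$ and taking expectations, the terms in $y$ contribute $2tU_i$. Together with the first event, this gives $(1+t)U_i$.

Summed over $i$ as well, the terms in $z$ contribute $2+\theta$ times

$$\mathbb E\sum_{i\in J}\ \sum_{E'\subseteq J,\ i\in E'}\theta^{|E'|-1}\|x_{J,E'}\|^2=\partial_\theta F.$$

Substituting these bounds into (8) proves the lemma. ∎

Theorem 4.1 gives a valid substitute for the inequalities conjectured in [18].

**Corollary 4.1 (Noncommutative AM–GM Inequality).** *If $0\preceq A_i\preceq I$ for all $i$, then*

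$$\|\mathbb E\,\Pi\|^2\le\|\mathbb E\,\Pi^*\Pi\|\le\Big\|\frac1n\sum_{i=1}^nA_i^2\Big\|^{n/6}.$$

**Proof.** The first inequality is Jensen's. Put $\mu=\|\frac1n\sum_iA_i^2\|$, so that $\sigma=n(1-\mu)$.

Suppose that $\mu\ge e^{-6/5}$. The concave function $1-e^{-s}$ is at least $s/2$ at $s=0$ and at $s=6/5$, and hence between these points. Thus $1-\mu\ge\frac12\ln(1/\mu)$, and Theorem 4.1 gives $\|G\|\le e^{-\sigma/3}\le\mu^{n/6}$.

Suppose that $\mu<e^{-6/5}$. When $r$ factors remain, the average of their squares is at most $(n\mu/r)I$. Conditioning on one step at a time gives

$$\|G\|\le\frac{(n\mu)^n}{n!}\le(e\mu)^n\le\mu^{n/6}.$$

This proves the claim in both cases. ∎

## 5 Lower Bounds

We first show that (2) does not carry over with the same exponent. The example uses an equicorrelation matrix. Such matrices are the covariance structure considered in [20] and the test case for coordinate descent in [10, 13, 24].

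**Theorem 5.1 (Unavoidable Loss).** *For every $n\ge2$ and $\sigma\in(0,1)$ there are $n$ orthogonal projections onto hyperplanes of $\mathbb R^n$, with parameter $\sigma$ in (1), and a unit vector $x$ such that every order satisfies*

$$\|\Pi x\|^2\ge\frac\sigma{1+\sigma}-\frac\sigma{n(1-\sigma^2)}.$$

*Consequently, the best constant $c^\star$ in the problem of Section 1 satisfies*

$$\ln(24/17)\le c^\star\le\ln2.$$

**Proof.** Choose unit vectors $v_1,\dots,v_n\in\mathbb R^n$ with $\langle v_i,v_j\rangle=1-\sigma$ for $i\ne j$, and let $A_i=I-v_iv_i^{\mathsf T}$. The matrix $M=\sum_iv_iv_i^{\mathsf T}$ has the same eigenvalues as the Gram matrix, namely $\sigma$ and $\sigma+n(1-\sigma)$. Thus (1) equals $\sigma$.

Let $x$ be the unit vector in the direction of $\sum_iv_i$. Then $\langle v_i,x\rangle=b$ for all $i$, where $b^2=1-\sigma+\sigma/n$. Step $j$ subtracts $z_jv_{\pi(j)}$ from the current vector, where

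$$z_j=b-(1-\sigma)\sum_{l<j}z_l=b\,\sigma^{j-1}.$$

This lowers the squared norm by $z_j^2$. Hence $\|\Pi x\|^2\ge1-b^2/(1-\sigma^2)$, which is the stated bound.

Letting $n\to\infty$ and then $\sigma\uparrow1$ shows that $e^{-c^\star}\ge1/2$. The lower bound on $c^\star$ is Theorem 4.1. ∎

For example, take $\sigma=0.9$ and $n=1000$. Every order retains more than $0.46$ of the squared norm, while $n$ independent steps retain on average less than $0.41$.

For small $\sigma$, no order can contract by more than a constant multiple of $\sigma$. The following estimate is essentially the quantum union bound of Gao [7]; see also [1]. We include its short proof for use in Section 7.

**Proposition 5.1.** *For orthogonal projections applied in any order,*

$$\langle x,x-\Pi x\rangle\le2\langle x,Mx\rangle,\qquad \|x\|^2-\|\Pi x\|^2\le4\langle x,Mx\rangle.$$

**Proof.** Let $z_j$ be the vector subtracted in step $j$. It lies in the range of $B_{\pi(j)}$. Put

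$$D=\sum_j\|z_j\|^2=\|x\|^2-\|\Pi x\|^2,\qquad a=\langle x,x-\Pi x\rangle.$$

Then $D=2a-\|x-\Pi x\|^2\le2a$. By the Cauchy–Schwarz inequality,

$$a=\sum_j\langle B_{\pi(j)}x,z_j\rangle\le\sqrt{\langle x,Mx\rangle\,D}.$$

These two inequalities imply both claims. ∎

## 6 Extensions

A map $T$ is *firmly nonexpansive* if

$$\|Ty-Tz\|^2+\|(y-Ty)-(z-Tz)\|^2\le\|y-z\|^2\qquad\text{for all }y,z.$$

Projections onto closed convex sets and proximal maps are examples. The expansion used in Section 4 needs linearity, but the stability step alone still gives a bound that does not depend on $n$.

**Theorem 6.1 (Nonlinear Maps).** *Let $T_1,\dots,T_n$ be firmly nonexpansive with a non-empty set $Z$ of common fixed points. Assume that*

$$\sum_{i=1}^n\|y-T_iy\|^2\ge\sigma\operatorname{dist}(y,Z)^2\qquad\text{for all }y.$$

*Then*

$$\mathbb E\operatorname{dist}\big(T_{\pi(n)}\cdots T_{\pi(1)}x,\,Z\big)^2\le\frac{\operatorname{dist}(x,Z)^2}{1+\sigma/3}.$$

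**Proof.** Put $r_i(y)=\|y-T_iy\|$. Firm nonexpansiveness implies that $T_i$ and $r_i$ are 1-Lipschitz and that

$$\operatorname{dist}(T_iy,Z)^2\le\operatorname{dist}(y,Z)^2-r_i(y)^2.$$

Use the random times of Section 4. Let $x_t$ be the iterate at time $t$, and let $x_t^i$ be the iterate obtained when $T_i$ is skipped. The latter process is independent of $t_i$. Define

$$f(t)=\mathbb E\operatorname{dist}(x_t,Z)^2,\qquad u(t)=\sum_{i=1}^n\mathbb E\,r_i(x_t^i)^2.$$

Conditioning on each $t_i$ and summing the decrements shows that $f$ is non-increasing and that $\int_0^1u\le f(0)-f(1)$.

If $t_i>t$, then $x_t=x_t^i$. If $t_i=s\le t$, then $\|x_t-x_t^i\|\le r_i(x_s^i)$, because the later maps are nonexpansive. In that case

$$r_i(x_t)^2\le2r_i(x_t^i)^2+2r_i(x_s^i)^2.$$

Taking expectations and summing over $i$, we obtain

$$\sigma f(t)\le(1+t)\,u(t)+2\int_0^tu(s)\,ds.$$

Integration over $[0,1]$ gives

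$$\sigma f(1)\le\int_0^1(3-t)\,u(t)\,dt\le3\big(f(0)-f(1)\big),$$

which is the claim. ∎

## 7 Examples

### 7.1 Coordinate Descent

Let $f(y)=\frac12y^{\mathsf T}\Omega y-b^{\mathsf T}y$ with $\Omega\succ0$, and let $\Delta$ be the diagonal part of $\Omega$. Denote the minimizer by $y^\star$.

Exact minimization in coordinate $i$ acts on the error $y-y^\star$ as an orthogonal projection for the inner product defined by $\Omega$. In the associated norm, $f(y)-f(y^\star)$ is half the squared error. Here $M=\Delta^{-1}\Omega$, so

$$\sigma=\lambda_{\min}\big(\Delta^{-1/2}\Omega\Delta^{-1/2}\big)\le1.$$

By Theorem 3.1, after $k$ shuffled passes,

$$\mathbb E\,f(y_k)-f(y^\star)\le\Big(\frac{1+\sigma}{1+2\sigma}\Big)^k\big(f(y_0)-f(y^\star)\big).$$

Thus $\lceil(2+1/\sigma)\ln(1/\varepsilon)\rceil$ passes give relative accuracy $\varepsilon$, for every positive definite Hessian. The classical guarantee (2) for independent sampling asks for $(1/\sigma)\ln(1/\varepsilon)$ passes. The factor $(1+\lambda_{\max})^2$ in [17] has disappeared.

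Block updates are projections as well, and successive over-relaxation is covered by Theorem 4.1. Coordinate descent for non-quadratic objectives is not covered by our results.

### 7.2 The Kaczmarz Method

Consider a consistent linear system whose $n$ rows have unit norm, and let $s>0$ be its smallest nonzero singular value. The error relative to the solution nearest to the starting point stays in the row space, where $\sigma=s^2$. For strongly overdetermined systems this number can be of order $n$.

By Theorem 4.1, the first $j$ steps of a shuffled pass multiply the mean squared error by at most

$$2\exp\Big(-\frac{js^2}{3n}\Big).$$

For complete passes the factor $2$ can be dropped. The bound of Strohmer and Vershynin [22] for independent sampling is $(1-s^2/n)^j$. Hence reshuffling achieves their rate up to a factor of three in the exponent, even before the first pass is complete.

### 7.3 The Gibbs Sampler

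Let $\nu$ be a probability measure on a product of $n$ spaces, and assume that at least one coordinate is not almost surely constant. Resampling coordinate $i$ acts on the mean-zero functions in $L^2(\nu)$ as a conditional expectation, which is an orthogonal projection $A_i$.

The random scan kernel is $I-M/n$, so its spectral gap is $\gamma_{\mathrm{RS}}=\sigma/n$. Testing (1) with a function of one coordinate shows that $\sigma\le1$.

One sweep in random order has kernel $K=\mathbb E\,\Pi$. It is self-adjoint because the reverse of a uniform permutation is uniform. Let $\gamma_{\mathrm{RP}}=1-\|K\|$ be its absolute spectral gap.

**Corollary 7.1 (Equivalence of Random Scans).** *For every such $\nu$,*

$$\frac{n\gamma_{\mathrm{RS}}}6\le\frac{n\gamma_{\mathrm{RS}}}{2+4n\gamma_{\mathrm{RS}}}\le\gamma_{\mathrm{RP}}\le2n\gamma_{\mathrm{RS}}.$$

**Proof.** Jensen's inequality and Theorem 3.1 give $\|K\|^2\le1-\sigma/(1+2\sigma)$. Therefore $\gamma_{\mathrm{RP}}\ge\sigma/(2+4\sigma)\ge\sigma/6$.

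By Proposition 5.1, $\langle x,Kx\rangle\ge1-2\langle x,Mx\rangle$ for every unit vector $x$. Hence $\|K\|\ge1-2\sigma$. ∎

Measured in single-site updates, the two samplers therefore have the same relaxation time up to absolute constants. This contrasts with the polynomial separations known for fixed scan orders [6, 8].

## References

[1] A. Anshu, I. Arad, T. Vidick. Simple proof of the detectability lemma and spectral gap amplification. *Phys. Rev. B* 93 (2016).

[2] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012).

[5] C. De Sa. Random reshuffling is not always better. *NeurIPS* (2020).

[6] J. Gaitonde, E. Mossel. Comparison theorems for the mixing times of systematic and random scan dynamics. Preprint (2024).

[7] J. Gao. Quantum union bounds for sequential projective measurements. *Phys. Rev. A* 92 (2015).

[8] B. He, C. De Sa, I. Mitliagkas, C. Ré. Scan order in Gibbs sampling: models in which it matters and bounds on how much. *NeurIPS* (2016).

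[9] R. Kaas, J. Buhrman. Mean, median and mode in binomial distributions. *Statist. Neerlandica* 34 (1980).

[10] D. Kim, J. Lee, C. Yun. Provable benefit of random permutations over uniform sampling in stochastic coordinate descent. *ICML* (2025).

[11] T. Koren, R. Livni, Y. Mansour, U. Sherman. Benign underfitting of stochastic gradient descent. *NeurIPS* (2022).

[12] Z. Lai, L.-H. Lim. Recht–Ré noncommutative arithmetic-geometric mean conjecture is false. *ICML* (2020).

[13] C.-P. Lee, S. Wright. Random permutations fix a worst case for cyclic coordinate descent. *IMA J. Numer. Anal.* 39 (2019).

[14] D. Leventhal, A. Lewis. Randomized methods for linear constraints: convergence rates and conditioning. *Math. Oper. Res.* 35 (2010).

[15] Z. Liu. Random reshuffling dominates stochastic gradient descent. Preprint (2026).

[16] D. Nagaraj, P. Jain, P. Netrapalli. SGD without replacement: sharper rates for general smooth convex functions. *ICML* (2019).

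[17] P. Oswald, W. Zhou. Random reordering in SOR-type methods. *Numer. Math.* 135 (2017).

[18] B. Recht, C. Ré. Toward a noncommutative arithmetic-geometric mean inequality: conjectures, case-studies, and consequences. *COLT* (2012).

[19] G. Roberts, S. Sahu. Updating schemes, correlation structure, blocking and parameterization for the Gibbs sampler. *J. Roy. Statist. Soc. B* 59 (1997).

[20] N. Rujeerapaiboon, D. Kuhn, W. Wiesemann. Chebyshev inequalities for products of random variables. arXiv:1605.05487 (2016).

[22] T. Strohmer, R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. *J. Fourier Anal. Appl.* 15 (2009).

[23] R. Sun, Z.-Q. Luo, Y. Ye. On the efficiency of random permutation for ADMM and coordinate descent. *Math. Oper. Res.* 45 (2020).

[24] R. Sun, Y. Ye. Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version. *Math. Program.* 185 (2021).
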